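\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title[Optimal regularity of the singular set]{Optimal and higher regularity of the singular set in a two-phase problem for harmonic measure}
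\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be the Radon-Nikodym derivative of the exterior with respect to the interior harmonic measure of a two-sided NTA domain in $\RR^n$. Badger, Engelstein, and Toro proved that if $\log h\in C^{0,\alpha}$, then countably many $C^{1,\beta}$ manifolds of dimension at most $n-3$ cover the singular set of the boundary for every $\beta<\alpha/2$, and they asked whether $\beta=\alpha$ is possible. We show that it is, and that $\beta>\alpha$ is impossible for every $\alpha\in(0,1)$ and $n\geq4$. Dini continuity of $\log h$ already gives unique blowups and a $C^1$ covering. We also treat smoother data. If $\log h\in C^{1,\alpha}$, then the covering manifolds are $C^{2,\alpha}$. If $\log h\in C^{l,\alpha}$ or $C^\infty$, then they are $C^{l+1,\alpha}$ or $C^\infty$, apart from an exceptional set of dimension at most $n-4$, which is not needed when $n\leq 4$.
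\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A domain $\Omega^+=\Omega\subset\RR^n$, $n\geq3$, and its exterior $\Omega^-=\RR^n\setminus\overline\Omega$ induce two harmonic measures $\omega^+$ and $\omega^-$ on $\partial\Omega$. When they have the same null sets, they are compared by the density
$$h=\frac{d\omega^-}{d\omega^+}.$$
The two-phase problem for harmonic measure asks how much smoothness $\partial\Omega$ inherits from $h$. Singularities occur even when $h\equiv1$, as one sees from $\Omega=\{x_1^2+x_2^2>x_3^2+x_4^2\}$. Away from the singular set, the boundary is known to have one more derivative than $h$. The subject of this paper is the corresponding gain of one derivative for the singular set itself.

\subsection{Background and statement of main results}

Our standing assumption is that $\Omega^\pm$ are NTA domains in the sense of \cite{JK}, that $\omega^\pm$ have finite poles or poles at infinity, and that $\omega^+\ll\omega^-\ll\omega^+$. We always take $0<\alpha<1$. The condition $\log h\in C^{l,\alpha}$ (or $C^\infty$) means that $\log h$ is the restriction of a function that is locally of this class on $\RR^n$. Manifolds are embedded. The basic structure of the boundary is as follows.

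\begin{introthm}[Kenig and Toro \cite{KT06}; Badger \cite{B11,B13}; Badger, Engelstein, and Toro \cite{BET17}]\label{t:A}
If $\log h$ is continuous, then $\partial\Omega$ is a finite disjoint union $\Gamma_1\cup\dots\cup\Gamma_{d_0}$, where the tangent sets at points of $\Gamma_d$ are zero sets of homogeneous harmonic polynomials of degree $d$. The singular set $S=\partial\Omega\setminus\Gamma_1$ is closed and has dimension at most $n-3$.
\end{introthm}

For the regular set there is a complete theory.

\begin{introthm}[Engelstein \cite{E}]\label{t:B}
If $\log h$ is $C^{l,\alpha}$, $C^\infty$, or real analytic, then $\Gamma_1$ is a hypersurface of class $C^{l+1,\alpha}$, $C^\infty$, or real analytic, respectively.
\end{introthm}

For the singular set, the best regularity statement that we know of loses more than half of the exponent.

\begin{introthm}[Badger, Engelstein, and Toro \cite{BET20}]\label{t:C}
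If $\log h\in C^{0,\alpha}$, then tangent sets are unique, and for each $\beta<\alpha/2$ countably many $C^{1,\beta}$ manifolds of dimension at most $n-3$ cover $S$.
\end{introthm}

Whether one can reach $\beta=\alpha$ is asked in \cite[Remark 1.3]{BET20}. Later work has gone in other directions. McCurdy \cite{McC} estimated the Minkowski content of $S$ for H\"older data. Badger, Engelstein, and Toro \cite{BET22} showed that tangent sets need not be unique if $\log h$ is only continuous.

Our first theorem answers the question, and also covers \emph{Dini continuous} data, which locally have a nondecreasing modulus of continuity $\theta$ with $\int_0^1\theta(s)\,ds/s<\infty$. The \emph{spine} of a polynomial $p$ is the subspace $\{\zeta\in\RR^n:\zeta\cdot\nabla p\equiv0\}$.

\begin{theorem}[sharp regularity]\label{t:1}
Assume that $\log h$ is Dini continuous.
\begin{enumerate}[\rm(i)]
\item Each $Q\in\Gamma_d$ has a homogeneous harmonic polynomial $p_Q$ of degree $d$ such that $(\partial\Omega-Q_i)/r_i\to\{p_Q=0\}$ in the Attouch-Wets topology whenever $\Gamma_d\ni Q_i\to Q$ and $r_i\downarrow0$.
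\item Let $\Gamma_d^j$ be the set of $Q\in\Gamma_d$ for which the spine of $p_Q$ has dimension $j$. Near each point of $\Gamma_d^j$, the set $\Gamma_d$ lies in a single $j$-dimensional $C^1$ manifold. If $\log h\in C^{0,\alpha}$, then this manifold is $C^{1,\alpha}$.
\end{enumerate}
In particular, if $\log h\in C^{0,\alpha}$, then countably many $C^{1,\alpha}$ manifolds of dimension at most $n-3$ cover $S$.
\end{theorem}

For $n=3$ this says that $S$ is countable. In all other dimensions the exponent cannot be raised.

\begin{theorem}[optimality]\label{t:2}
For each $n\geq4$ and $\alpha\in(0,1)$ there are complementary NTA domains in $\RR^n$ with $\log h\in C^{0,\alpha}$ whose singular set is an $(n-3)$-dimensional $C^{1,\alpha}$ manifold that cannot be covered by countably many manifolds of dimension at most $n-3$, each of class $C^{1,\beta}$ for some $\beta>\alpha$.
\end{theorem}

The third theorem carries the higher order part of Theorem \ref{t:B} over to the singular set.

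\begin{theorem}[higher regularity]\label{t:3}\
\begin{enumerate}[\rm(i)]
\item If $\log h\in C^{1,\alpha}$, then each $\Gamma_d^j$, $d\geq2$, lies locally in a $j$-dimensional $C^{2,\alpha}$ manifold. Hence countably many $C^{2,\alpha}$ manifolds of dimension at most $n-3$ cover $S$.
\item Let $n\geq4$ and $\log h\in C^{l,\alpha}$ with $l\geq2$ (resp.\ $\log h\in C^\infty$). There is a set $Z$ of Hausdorff dimension at most $n-4$ such that countably many $(n-3)$-dimensional manifolds of class $C^{l+1,\alpha}$ (resp.\ $C^\infty$) cover $S\setminus Z$. If $n=4$, then $Z$ is countable, so all of $S$ is covered in this way.
\end{enumerate}
\end{theorem}

\begin{remark}
The exact analogue of Theorem \ref{t:B} would be a $C^{l+1,\alpha}$ covering of all of $S$ for all $l$ and $n$. We obtain it when $l\leq1$ or $n\leq4$. When $l\geq2$ and $n\geq5$, we do not know whether $Z$ can be dispensed with. We prove optimality only for $l=0$, and we do not obtain analytic manifolds from analytic data. On the other hand, for Lipschitz $\log h$ the NTA hypothesis can be dropped, at the cost of one dimension; see Remark \ref{r:noNTA}.
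\end{remark}

\subsection{Polynomial expansions and strategy of the proof}\label{s:strategy}

Write $\|f\|_{X,r}=\fint_{B_r(X)}|f|$. For a distribution presented as $T=\dv F+\nu$, with $F$ integrable and $\nu$ a finite signed measure, put
$$[T]_{X,r}=r^{1-n}\int_{B_r(X)}|F|+r^{2-n}|\nu|(B_r(X)).$$
This quantity refers to the given presentation. We omit $X$ when $X=0$. In place of the monotonicity formulas and the epiperimetric inequality of \cite{BET20}, we use the following estimate, which is proved in the appendix.

\begin{proposition}\label{p:bers}
Let $k\geq0$ be an integer, $D\in L^1(B_R)$, and $[\Delta D]_s\leq e(s)$ for $s\leq R$, where $\int_0^Re(s)s^{-k-1}ds<\infty$. There is a harmonic polynomial $P$ of degree at most $k$ such that, with $C=C(n,k)$,
$$\|D-P\|_r\leq C\Big(\frac rR\Big)^{k+1}\|D\|_R+Cr^k\int_0^R\frac{e(s)}{s^{k+1}}\min\Big(1,\frac rs\Big)ds\qquad(0<r\leq R).$$
In particular, if $e(s)=As^{k+\alpha}$, then the last term is at most $C_\alpha Ar^{k+\alpha}$.
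\end{proposition}

Expansions of this kind go back to Bers \cite{Bers}, and were applied to singular sets by Caffarelli and Friedman \cite{CF} and Han \cite{Han}. The closest precedents for the proof of Theorem \ref{t:1} are the papers of Kim, Lee, and Shahgholian \cite{KLS} and Kim \cite{Kim} on equations whose H\"older or Dini coefficients jump across the nodal set. We apply Proposition \ref{p:bers} to the jump function $h(Q)u^+-u^-$ of \cite{E,BET20}, where $u^\pm$ are the Green's functions. We then conclude with Whitney's theorem and the implicit function theorem, as in \cite{GP,BET20}.

For smoother data we replace $h(Q)$ by a Taylor polynomial of $h$. The jump function $w$ then solves, up to a small error, an equation
$$\Delta w=\dv(b\,w^+)+c\,w^+.$$
Its solutions are in general not $C^2$ across $\partial\Omega$, so polynomials cannot approximate them to high order. We construct instead piecewise smooth approximate solutions that are singular along a polynomial graph. At each order, either the approximation can be improved or the tangent directions of $\Gamma_d$ satisfy a nontrivial algebraic equation. This scheme is modeled on work on the obstacle problem by Figalli, Ros-Oton, and Serra \cite{FRS} and by Franceschini and Zato\'n \cite{FZ}, where the approximations are polynomials. Our approximations are built from the power-logarithm terms familiar from elliptic problems on cones \cite{Kon}.

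For Theorem \ref{t:2} we deform Szulkin's cone \cite{Szu}, which is also the starting point of an example in \cite{BET22}. Bending the cylinder over this cone creates low order spherical harmonics that would destroy the singularity. We choose $h$ so as to cancel them.

\subsection{Plan of the paper}
Section \ref{s:prelim} collects tools. Theorem \ref{t:1} is proved in \S\ref{s:start} and Theorem \ref{t:3}(i) in \S\ref{s:C2}. The approximate solutions are built in \S\ref{s:models} and used in \S\ref{s:higher} to prove Theorem \ref{t:3}(ii). Section \ref{s:example} contains the proof of Theorem \ref{t:2} and does not depend on \S\S\ref{s:C2}--\ref{s:higher}.

\section{Harmonic measure, Whitney fields, and orders of vanishing}\label{s:prelim}

Extend the Green's functions $u^\pm$ of $\Omega^\pm$ by zero, and put $U=u^++u^-$. Away from the poles, $u^\pm$ are continuous and $\Delta u^\pm=\omega^\pm$. Testing with a cutoff function gives
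\begin{equation}\label{e:mass}
\omega^\pm(B_s(Q))\leq Cs^{n-2}\|u^\pm\|_{Q,2s}.
\end{equation}
For any other function $f$, we write $f^\pm=\max(\pm f,0)$. We need two consequences of the NTA condition.
\begin{enumerate}[(N1)]
\item The measure $\omega^+$ is locally doubling \cite[Lemmas 4.9 and 4.11]{JK}. Hence $\omega^+(B_s(Q))$ is bounded below by a power of $s$ for small $s$, at each $Q\in\partial\Omega$.
\item If $Q\in\partial\Omega$ and $r_i\downarrow0$, then along a subsequence $r_i^{n-2}u^\pm(Q+r_i\,\cdot)/\omega^\pm(B_{r_i}(Q))$ converge locally uniformly to Green's functions with pole at infinity of two complementary NTA domains \cite[Theorem 4.2]{KT06}.
\end{enumerate}

We use the extension theorem of Whitney \cite{Whi} and Glaeser \cite{Gla} in the following form. It follows from the usual one because all norms on polynomials of bounded degree are equivalent.

\begin{theorem}\label{t:whitney}
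Let $E$ be a bounded set and $\tau$ a concave modulus of continuity. Let $P_Q$, $Q\in E$, be polynomials of degree at most $k$ with bounded coefficients such that
$$\|P_Q-P_{Q'}\|_{Q,r}\leq Cr^k\tau(r)\quad\text{whenever }r=|Q-Q'|\text{ is small}.$$
Then there is $F\in C^k$, whose $k$th derivatives have modulus $C'\tau$, with Taylor polynomial $P_Q$ at each $Q\in E$. If the hypothesis holds for every $k$, with $P_Q$ the truncations of one formal power series at $Q$, then one $F\in C^\infty$ serves for all $k$.
\end{theorem}

The next lemma turns qualitative vanishing into a uniform estimate.

\begin{lemma}\label{l:decay}
For each integer $k\geq1$ there are $\varepsilon_0,C>0$, depending on $n$ and $k$, with the following property. Suppose that $D\in L^1(B_{2R})$, $\|D\|_r=o(r^{k-1})$ as $r\to0$, and
$$[\Delta D]_s\leq\theta(s)\|D\|_{2s}+A(s/R)^{k-1/2}\quad(s\leq R),\qquad\int_0^R\theta(s)\frac{ds}s\leq\varepsilon_0.$$
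Then $\|D\|_r\leq C(r/R)^k\|D\|_{2R}+CA(r/R)^{k-1/2}$ for $r\leq2R$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $\Psi(r)=(r/R)^k\|D\|_{2R}+A(r/R)^{k-1/2}+\delta r^{k-1}$. Then $M=\sup_{r\leq2R}\|D\|_r/\Psi(r)$ is finite. Apply Proposition \ref{p:bers} on $B_R$ with $k-1$ in place of $k$. Both $\|D\|_r$ and, by dominated convergence, $\|D-P\|_r$ are $o(r^{k-1})$. So $P=0$. Since $\Psi(r)/r^{k-1}$ is nondecreasing and $\Psi(r)/r^k$ is nonincreasing,
$$\Psi(2s)\,(r/s)^{k-1}\min(1,r/s)\leq2^k\Psi(r).$$
The proposition therefore gives $\|D\|_r\leq C(1+M\varepsilon_0)\Psi(r)$ for $r\leq R$. The same bound is trivial for $R\leq r\leq2R$. Thus $M\leq2C$ if $\varepsilon_0=1/(2C)$. Let $\delta\to0$.
\end{proof}

\section{Start of the proof: blowups and $C^{1,\alpha}$ regularity}\label{s:start}

Assume that $\log h$ is Dini continuous and fix $Q_0\in\partial\Omega$. After a dilation, $B_8(Q_0)$ contains no pole. Let $\theta$ be a Dini modulus for $h$ in this ball, and put
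$$\hat\theta(r)=r+\int_0^1\theta(s)\min\Big(1,\frac rs\Big)\frac{ds}s.$$
This is a concave modulus of continuity, and $\theta(r)\leq2\hat\theta(r)$ for $r\leq1/2$. For $C^{0,\alpha}$ data, $\hat\theta(r)\leq Cr^\alpha$. From here through \S\ref{s:higher}, boundary points lie in $B_1(Q_0)$, and constants do not depend on these points or on the radii.

The \emph{order} of $Q\in\partial\Omega$ is the largest integer $k$ with $\|U\|_{Q,r}=o(r^{k-1})$. It is at least $1$ by continuity, and finite by (N1) and \eqref{e:mass}. The jump function $v_Q=h(Q)u^+-u^-$ satisfies $|v_Q|\simeq U$ and $\Delta v_Q=(h(Q)-h)\omega^+$. By \eqref{e:mass},
\begin{equation}\label{e:almost}
[\Delta v_Q]_{Q,s}\leq C\theta(s)\|v_Q\|_{Q,2s}\qquad(s\leq1).
\end{equation}
Lemma \ref{l:decay} now gives $R_k>0$ such that, at every point of order at least $k$,
\begin{equation}\label{e:growth}
\|U\|_{Q,r}\leq C(r/R)^k\|U\|_{Q,2R}\qquad(r\leq2R,\ R\leq R_k).
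\end{equation}
In particular, at points of order $d$ we have $\|U\|_{Q,s}\leq Cs^d$ and $\omega^+(B_s(Q))\leq Cs^{n-2+d}$.

\begin{lemma}\label{l:blowup}
If $Q$ has order $d$, then there is a nonzero homogeneous harmonic polynomial $p_Q$ of degree $d$, with bounded coefficients, such that
\begin{equation}\label{e:rate}
\|v_Q-p_Q(\cdot-Q)\|_{Q,r}\leq Cr^d\hat\theta(r)\qquad(r\leq1).
\end{equation}
If $Q'$ also has order $d$ and $r=|Q-Q'|\leq1/2$, then
\begin{equation}\label{e:compat}
\|p_Q(\cdot-Q)-p_{Q'}(\cdot-Q')\|_{Q,r}\leq Cr^d\hat\theta(r).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:almost} and \eqref{e:growth}, Proposition \ref{p:bers} applies with $k=d$ and $e(s)=C\theta(s)s^d$. This gives \eqref{e:rate} for a harmonic polynomial $p_Q$ of degree at most $d$. It is homogeneous of degree $d$ because $\|U\|_{Q,r}=O(r^d)$, and nonzero because $\|U\|_{Q,r}\neq o(r^d)$. Finally, $\|v_Q-v_{Q'}\|_{Q,r}\leq C\theta(r)r^d$ and $B_r(Q)\subset B_{2r}(Q')$, so \eqref{e:compat} follows from \eqref{e:rate}.
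\end{proof}

Let $V_Q$ be the spine of $p_Q$, and let $\pi_Q$ be the orthogonal projection onto $V_Q^\perp$.

\begin{lemma}\label{l:spine}
If $d\geq2$, then $\dim V_Q\leq n-3$. If equality holds, then $\nabla p_Q\neq0$ off $V_Q$.
\end{lemma}

\begin{proof}
By \eqref{e:rate}, the limits in (N2) are positive multiples of $p_Q^\pm$. Hence both sets $\{\pm p_Q>0\}$ are connected. This fails for a homogeneous harmonic polynomial of degree $d\geq2$ in two variables, which proves the first claim.

In three variables, a critical point on $\Sph^2$ is a zero, by Euler's identity. At least four sectors of alternating sign meet there. A Jordan curve through the point that joins two positive sectors inside $\{p_Q>0\}$ would separate two negative sectors. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $Q_i\to Q$ be points of order $d$, and let $r_i\downarrow0$. By \eqref{e:compat}, $p_{Q_i}\to p_Q$. So by \eqref{e:rate}, $v_i=r_i^{-d}v_{Q_i}(Q_i+r_i\,\cdot)\to p_Q$ in $L^1_{\rm loc}$.

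Suppose that $x_i\in(\partial\Omega-Q_i)/r_i$ and $x_i\to x$. By \eqref{e:growth} with $k=1$ and $R=r_i$, we have $\|v_i\|_{x_i,s}\leq Cs\|v_i\|_{x_i,2}$ for $s\leq1$. Hence $\|p_Q\|_{x,s}=O(s)$, and $p_Q(x)=0$. Conversely, $p_Q$ changes sign in any ball centered at one of its zeros. So does $v_i$ for large $i$, and then the ball meets $(\partial\Omega-Q_i)/r_i$. This is the asserted convergence. It also shows that $\Gamma_d$ is the set of points of order $d$, and (i) follows.

By \eqref{e:compat} and Theorem \ref{t:whitney}, there is $F\in C^d$, whose $d$th derivatives have modulus $C\hat\theta$, with Taylor polynomial $p_Q(\cdot-Q)$ at each $Q\in\Gamma_d\cap B_1(Q_0)$. The map $\nabla^{d-1}F$ vanishes on this set. Its differential at $Q_0\in\Gamma_d^j$ is $\zeta\mapsto\nabla^{d-1}(\zeta\cdot\nabla p_{Q_0})$, which has kernel $V_{Q_0}$. Choose $n-j$ components of $\nabla^{d-1}F$ with independent gradients at $Q_0$. Near $Q_0$, their common zero set is a $j$-dimensional manifold as smooth as $\nabla^{d-1}F$. This proves (ii). The last assertion follows from Lemma \ref{l:spine}.
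\end{proof}

We record a consequence for $C^{0,\alpha}$ data. Let $Q_0\in\Gamma_d^j$, let $Q\in\Gamma_d^j$ and $Q'\in\Gamma_d$ be close to $Q_0$, and put $r=|Q-Q'|$. By \eqref{e:compat}, $|p_Q-p_{Q'}|\leq Cr^\alpha$ and $|\nabla^{d-1}p_Q(Q'-Q)|\leq Cr^{1+\alpha}$. The linear map $\zeta\mapsto\nabla^{d-1}p_Q(\zeta)$ has rank $n-j$, and its nonzero singular values are bounded below. Therefore
\begin{equation}\label{e:tilt}
|\pi_Q(Q'-Q)|\leq Cr^{1+\alpha},\qquad\text{and}\qquad|\pi_Q-\pi_{Q'}|\leq Cr^\alpha\ \text{ if }Q'\in\Gamma_d^j.
\end{equation}

\section{$C^{2,\alpha}$ regularity of the strata}\label{s:C2}

\begin{proof}[Proof of Theorem \ref{t:3}(i)]
Let $E$ be a small neighborhood of $Q_0$ in $\Gamma_d^j$, and put $m=n-j$. Since $h$ is locally Lipschitz, the estimates of \S\ref{s:start} hold with some exponent $\alpha'\in(\alpha,1)$. For $Q\in E$, let $h_Q$ be the first order Taylor polynomial of $h$ at $Q$. Put $w_Q=h_Qu^+-u^-$ and $b_Q=2\nabla h(Q)/h(Q)$. Then
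$$\Delta w_Q=\dv(b_Qv_Q^+)+(h_Q-h)\omega^+.$$

\smallskip\noindent\emph{Step 1: a corrector.}
With $y=\pi_Qx$, we have $\dv(b_Qp_Q^+)=|y|^{d-1}G(y/|y|)$ for a bounded function $G$ on $\Sph^{m-1}$. Let $G_0$ be the projection of $G$ on the spherical harmonics of degree $d+1$. Let $\Theta\in C^1$ be the solution, orthogonal to these harmonics, of
$$\big(\Delta_{\Sph}+(d+1)(d+m-1)\big)\Theta=G-G_0.$$
Define
$$H_Q(x)=\frac{|y|^{d+1}G_0(y/|y|)}{2d+m},\qquad\Xi_Q(x)=|y|^{d+1}\Theta(y/|y|)+H_Q(x)\log|y|.$$
Then $H_Q$ is a harmonic polynomial and $\Delta\Xi_Q=\dv(b_Qp_Q^+)$. The functions $\Xi_Q$ are uniformly Lipschitz on bounded sets.

Let $Q'\in E$ and $r=|Q-Q'|$. We claim that
\begin{equation}\label{e:Xi}
\|\Xi_Q-\Xi_{Q'}\|_2\leq Cr^\alpha.
\end{equation}
By \eqref{e:tilt}, a rotation within $Cr^\alpha$ of the identity reduces this to the case $V_Q=V_{Q'}$. Now $G$ is obtained by applying a first order operator on the sphere to $b_Qp_Q^+$. So the two functions $G$ differ by at most $Cr^\alpha$ in $H^{-1}(\Sph^{m-1})$, and \eqref{e:Xi} follows.

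\smallskip\noindent\emph{Step 2: expansion.}
By \eqref{e:rate}, the function $D=w_Q-\Xi_Q(\cdot-Q)$ satisfies $[\Delta D]_{Q,s}\leq Cs^{d+1+\alpha}$. Proposition \ref{p:bers} gives a homogeneous polynomial $q_Q$ of degree $d+1$, with bounded coefficients, such that
\begin{equation}\label{e:exp2}
\|w_Q-(p_Q+q_Q+\Xi_Q)(\cdot-Q)\|_{Q,s}\leq Cs^{d+1+\alpha}.
\end{equation}
The terms of degree at most $d$ are identified by \eqref{e:rate}.

\smallskip\noindent\emph{Step 3: compatibility.}
Put $\Xi_Q^r(x)=r^{d+1}\Xi_Q(x/r)$ and $\tilde q_Q=q_Q+H_Q\log r$, so that $q_Q+\Xi_Q=\tilde q_Q+\Xi_Q^r$. Do the same at $Q'$, with the same $r$. By \eqref{e:Xi}, \eqref{e:tilt}, and the invariance of $\Xi_{Q'}$ along $V_{Q'}$,
$$\|\Xi_Q^r(\cdot-Q)-\Xi_{Q'}^r(\cdot-Q')\|_{Q,r}\leq Cr^{d+1+\alpha}.$$
The same bound holds for $w_Q-w_{Q'}=(h_Q-h_{Q'})u^+$. Hence \eqref{e:exp2} yields
\begin{equation}\label{e:compat2}
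\|(p_Q+\tilde q_Q)(\cdot-Q)-(p_{Q'}+\tilde q_{Q'})(\cdot-Q')\|_{Q,r}\leq Cr^{d+1+\alpha}.
\end{equation}
In particular $|\tilde q_Q-\tilde q_{Q'}|\leq Cr^\alpha$, while $|\tilde q_Q|\leq C|\log r|$. Using \eqref{e:tilt} with exponent $\alpha'$, we find for $x\in B_r(Q)$ that
$$|\tilde q_Q(\pi_Q(x-Q))-\tilde q_{Q'}(\pi_{Q'}(x-Q'))|\leq Cr^{d+1}(r^\alpha+r^{\alpha'}|\log r|)\leq Cr^{d+1+\alpha}.$$
Subtract these terms in \eqref{e:compat2}. Since $H_Q\circ\pi_Q=H_Q$, the logarithms cancel. Thus the polynomials $(p_Q+q_Q-q_Q\circ\pi_Q)(\cdot-Q)$ satisfy the hypothesis of Theorem \ref{t:whitney} with $k=d+1$ and $\tau(r)=r^\alpha$. The extension $F$ has $\nabla^{d-1}F\in C^{2,\alpha}$, and we finish as in the proof of Theorem \ref{t:1}.
\end{proof}

\section{Approximate solutions along the top stratum}\label{s:models}

In this section and the next, $n\geq4$ and $\log h\in C^{l,\alpha}$ with $2\leq l\leq\infty$. The case $l=\infty$ stands for smooth data, and there we take $\alpha=1/2$. Let $E$ be a small neighborhood of $Q_0$ in $\Gamma_d^{n-3}$, where $d\geq2$. By Lemma \ref{l:spine} and continuity, $|\nabla p_Q(x)|\geq C^{-1}|\pi_Qx|^{d-1}$ for $Q\in E$. Constants, and the meaning of ``small'', may depend on the index $k$ below but are uniform over $Q\in E$.

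Let $h_Q$ be the Taylor polynomial of degree $l$ of $h$ at $Q$, or $h_Q=h$ if $l=\infty$. Put
$$w_Q=h_Qu^+-u^-,\qquad b_Q=2\nabla h_Q/h_Q,\qquad c_Q=-\Delta h_Q/h_Q,$$
$$\cN_Q(W)=\Delta W-\dv(b_QW^+)-c_QW^+.$$
Since $\Delta(h_Qu^+)=h_Q\omega^++2\dv(u^+\nabla h_Q)-u^+\Delta h_Q$, near $Q$ we have
\begin{equation}\label{e:Nw}
\cN_Q(w_Q)=(h_Q-h)\omega^+.
\end{equation}
We now fix $Q$ and drop it from the notation. Choose coordinates $x=(y,z)\in\RR^3\times\RR^{n-3}$ with $Q=0$ and $V_Q=\{y=0\}$. Then $p=p(y)$, and $\Lambda=\{p=0\}\cap\Sph^2$ is a smooth curve, uniformly in $Q$.

For integers $k$ and $s$, let $\cG_k^s$ be the span of the functions
\begin{equation}\label{e:term}
z^\mu|y|^i(\log|y|)^t\,\Theta(y/|y|),\qquad|\mu|+i=k,\quad i\geq s,\quad t\geq0,\quad\Theta\in C^\infty(\Sph^2),
\end{equation}
where $i$ and $t$ are integers. A family of such sums is \emph{bounded} if the exponents $t$ are bounded and the coefficients $\Theta$ are bounded in $C^\infty$. Let $\cP_k^s$ be the span of the monomials of degree $k$ with degree at least $s$ in $y$, and put $\cA_k^s=\cP_k^s+\cG_k^{s+1}\subset\cG_k^s$. On each of these spaces, $\partial_z$ lowers $k$ by one, and $\partial_y$ lowers both $k$ and $s$ by one. Near the origin,
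\begin{equation}\label{e:size}
|f|\leq C|y|^s|x|^{k-s-1+\alpha}\qquad\text{for }f\in\cA_k^s.
\end{equation}

\begin{lemma}\label{l:solve}
Let $k>d$, $T^-\in\cA_{k-2}^{d-2}$, and $T^+-T^-\in\cG_{k-2}^{d-1}$. There are $f\in\cA_k^d$ and $g\in\cG_{k-2d}^{1-d}$ with
$$\Delta f=T^-\ \text{ on }\{p<0\},\qquad\Delta(f+gp^2)=T^+\ \text{ on }\{p>0\}.$$
Bounded families of data have bounded families of solutions, uniformly in $Q$.
\end{lemma}

\begin{proof}
The operator $\Delta_y$ maps the homogeneous polynomials in $y$ of degree $i+2$ onto those of degree $i$. By induction on the degree in $z$, $\Delta$ maps $\cP_k^d$ onto $\cP_{k-2}^{d-2}$. So we may assume that $T^\pm\in\cG_{k-2}^{d-1}$.

Consider one term of the form \eqref{e:term}, with coefficients $G^\pm$ on the two sides, and let $L=\Delta_\Sph+(i+2)(i+3)$. Solve the Cauchy problem on $\Lambda$ in formal power series and apply Borel's lemma. This gives a smooth $\Theta_2$ such that $L(p^2\Theta_2)-G^++G^-$ vanishes to infinite order on $\Lambda$. Hence
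$$G=G^+\chi_{\{p>0\}}+G^-\chi_{\{p<0\}}-L\big((p^+)^2\Theta_2\big)$$
is smooth on $\Sph^2$. Write $G=G_0+L\Theta_1$ with $LG_0=0$ and $\Theta_1$ smooth and orthogonal to $\ker L$. Put
$$\psi=z^\mu|y|^{i+2}\Big[(\log|y|)^t\big(\Theta_1+(p^+)^2\Theta_2\big)+\frac{(\log|y|)^{t+1}}{(t+1)(2i+5)}G_0\Big],$$
where the angular functions are evaluated at $y/|y|$. This function has the required form $f+g(p^+)^2$.

On each side, $\Delta\psi$ equals the given term plus terms of $\cG_{k-2}^{d-1}$ in which $(|\mu|,t)$ is lexicographically smaller. Induction completes the construction. All steps preserve boundedness. For Borel's lemma this is because one sequence of cutoff scales works for a whole bounded family.
\end{proof}

Let $k\geq d$, and consider finite sums
$$\gamma=\sum_{i=2}^{k-d+1}\gamma_i,\qquad f=p+\sum_{i=d+1}^kf_i,\qquad g=\sum_{i=d+1}^kg_i.$$
Here $\gamma_i:\RR^{n-3}\to\RR^3$ is a homogeneous polynomial of degree $i$, $f_i\in\cA_i^d$, and $g_i\in\cG_{i-2d}^{1-d}$. Define
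$$W(y,z)=\big(f+g(f^+)^2\big)(y-\gamma(z),z),\qquad M=\{y=\gamma(z)\}.$$
Near the origin, $|gf|\leq C|y|^\alpha$ and $|\nabla f|\geq C^{-1}|y|^{d-1}$. Thus $W$ has the sign of the shifted function $f$, its zero set is a null set, and $W\in C^{1,1}$.

In the shifted coordinates $(y-\gamma(z),z)$, which we again call $(y,z)$, the function $\cN(W)$ equals $R^\pm$ on $\{\pm f>0\}$, where
$$R^-=\dv_\gamma\nabla_\gamma f,\qquad R^+=\dv_\gamma\big(\nabla_\gamma(f+gf^2)-b(f+gf^2)\big)-c(f+gf^2).$$
The subscript means that $\partial_{z_a}$ is replaced by $\partial_{z_a}-\partial_a\gamma\cdot\nabla_y$. Expand $b$ and $c$ in Taylor series and collect terms of equal degree. We obtain formal sums $R^\pm\sim\sum_{i\geq d}R_i^\pm$ with
$$R_i^-\in\cA_{i-2}^{d-2},\qquad R_i^+-R_i^-\in\cG_{i-2}^{d-1},\qquad R_d^\pm=\Delta p=0.$$

\begin{definition}
We call $W$ a \emph{model of order $k$} if $R_i^\pm=0$ on $\{\pm p>0\}$ for all $i\leq k$.
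\end{definition}

Let $k>d$. The terms of $\dv_\gamma\nabla_\gamma$ that are linear in $\gamma_i$ change degrees by $i-3$, and all other terms involving $\gamma_i$ change them by at least $i-2$. Since $\partial_zp=0$, it follows that
\begin{equation}\label{e:top}
\begin{aligned}
R_k^-&=\Delta(f_k-\gamma_{k-d+1}\cdot\nabla p)+T^-,\\
R_k^+&=\Delta(f_k+g_kp^2-\gamma_{k-d+1}\cdot\nabla p)+T^+.
\end{aligned}
\end{equation}
Here $T^\pm$, as well as $R_i^\pm$ for $i<k$, do not involve $\gamma_{k-d+1}$, $f_k$, or $g_k$. By Lemma \ref{l:solve} and \eqref{e:size}, every model $W$ of order $k-1$ extends to a model $\widetilde W$ of order $k$ with the same $\gamma$, and
\begin{equation}\label{e:extend}
|\widetilde W-W|\leq C|x|^{k-1+\alpha}.
\end{equation}

\begin{lemma}\label{l:model}
Near the origin, a model of order $k$ satisfies
$$|W|\leq C\dist(x,M)^d,\qquad|\nabla W-\nabla p|\leq C|x|^{d-1+\alpha},$$
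$$|\cN(W)|\leq C\dist(x,M)^{d-2}|x|^{k-d+\alpha}.$$
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{e:size} and $\gamma=O(|z|^2)$. For the third, use the shifted coordinates. The terms $R_i^\pm$ with $i>k$, and the contributions of the Taylor remainders of $b$ and $c$, obey the bound by \eqref{e:size}.

If $i\leq k$, then the angular coefficients of $R_i^\pm$ vanish on $\{\pm p>0\}$, and hence vanish to infinite order on $\Lambda$. At a point where $\pm f>0$ but $\pm p\leq0$, we have $|p(y/|y|)|\leq C|x|^\alpha$. So $y/|y|$ is within $C|x|^\alpha$ of $\Lambda$. At such points $|R_i^\pm|\leq C_K|y|^{d-2}|x|^K$ for every $K$.
\end{proof}

Call a homogeneous harmonic polynomial $q$ of degree $k>d$ \emph{admissible} if
$$q=\dot f-\dot\gamma(z)\cdot\nabla p(y)$$
with $\dot f\in\cP_k^d$ and $\dot\gamma$ a homogeneous polynomial map of degree $k-d+1$.

\begin{proposition}\label{p:dichotomy}
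One of the following holds at $Q$.
\begin{enumerate}[\rm(a)]
\item For every integer $k$ with $d\leq k\leq d+l$ there is a model $W_k$ of order $k$ with $\|w-W_k\|_r\leq Cr^{k+\alpha}$ for small $r$. These models are bounded uniformly in $Q$, and their polynomials $\gamma$ are truncations of one another.
\item For some integer $k$ with $d<k\leq d+l$, there are a model $W$ of order $k$ and a homogeneous harmonic polynomial $q$ of degree $k$, which is not admissible, such that $\|w-W-q\|_r\leq Cr^{k+\alpha}$ for small $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e:rate}, we may take $W_d=p$. Given $W_{k-1}$, extend it to $\widetilde W$ and put $D=w-\widetilde W$. By \eqref{e:extend}, $\|D\|_r\leq Cr^{k-1+\alpha}$. We have
$$\Delta D=\dv\big(b(w^+-\widetilde W^+)\big)+c(w^+-\widetilde W^+)+\cN(w)-\cN(\widetilde W)$$
and $|w^+-\widetilde W^+|\leq|D|$. So \eqref{e:Nw} and Lemma \ref{l:model} give
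$$[\Delta D]_r\leq Cr\|D\|_r+Cr^{k+\alpha}\leq Cr^{k+\alpha}.$$
By Proposition \ref{p:bers}, $\|D-q\|_r\leq Cr^{k+\alpha}$ for a harmonic polynomial $q$ of degree at most $k$ with bounded coefficients. The bound on $\|D\|_r$ forces $q$ to be homogeneous of degree $k$. If $q$ is not admissible, then (b) holds.

Otherwise, replace the data $(\gamma,f,g)$ of $\widetilde W$ by $(\gamma+\dot\gamma,f+\dot f,g)$, and call the result $W_k$. By \eqref{e:top}, $R_k^\pm$ changes by $\Delta q=0$, so $W_k$ is a model. The bounds $|gf|\leq C|y|^\alpha$ and $|\nabla\widetilde W-\nabla p|\leq C|x|^{d-1+\alpha}$ give
$$W_k-\widetilde W=\dot f-\dot\gamma\cdot\nabla p+O(|x|^{k+\alpha})=q+O(|x|^{k+\alpha}).$$
Thus the induction continues.
\end{proof}

\section{Higher order rectifiability of the singular set}\label{s:higher}

The next lemma shows that a point at which an approximate solution vanishes to order $d$ must lie close to the graph $M$ of a nearby model.

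\begin{lemma}\label{l:compare}
Let $W$ be a model of order $k$, let $A>0$, and let $r$ be small in terms of $A$. Suppose that $X=(X_y,X_z)$ satisfies $|X|\leq r$ and $|X_y|\leq Ar^{1+\alpha}$. Suppose that $Y\in L^1(B_{2r}(X))$ satisfies
$$\|Y\|_{X,s}\leq As^d,\qquad[\cN(Y)]_{X,s}\leq Ar^{k-d+\alpha}s^d\qquad(s\leq r).$$
Put $t=X_y-\gamma(X_z)$ and $K=\|Y-W\|_{X,2r}+r^{k+\alpha}$. Then $|t|r^{d-1}\leq CK$, and
$$\|(Y-W)(X+\cdot)+t\cdot\nabla p\|_s\leq CK\big((s/r)^{d-1/2}+r^\alpha\big)\qquad(s\leq r).$$
\end{lemma}

\begin{proof}
Let $\bar X=X-(t,0)\in M$ and $D=Y(X+\cdot)-W(\bar X+\cdot)$. By Lemma \ref{l:model}, $\|D\|_s=O(s^d)$. Subtract the two equations, and use that $b$ and $c$ are Lipschitz, to get
$$[\Delta D]_s\leq Cs\|D\|_s+C|t|s^{d+1}+Cr^{k-d+\alpha}s^d.$$
Lemma \ref{l:decay}, with $d$ in place of $k$ and with $R=r$, gives
$$\|D\|_s\leq C(s/r)^{d-1/2}\big(\|D\|_{2r}+|t|r^{d+1}+r^{k+\alpha}\big).$$
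Both $X$ and $\bar X$ are within $Cr^{1+\alpha}$ of $\{y=0\}$. So the gradient bound in Lemma \ref{l:model} shows that
$$D=(Y-W)(X+\cdot)+t\cdot\nabla p+O(|t|r^{d-1+\alpha})\quad\text{on }B_{2r}.$$
Consequently,
\begin{equation}\label{e:compare}
\|(Y-W)(X+\cdot)+t\cdot\nabla p\|_s\leq C(s/r)^{d-1/2}\big(K+|t|r^{d-1}\big)+C|t|r^{d-1+\alpha}.
\end{equation}
The three functions $\partial_{y_a}p$ are linearly independent, so $\|t\cdot\nabla p\|_s\geq C^{-1}|t|s^{d-1}$. Taking $s=\delta r$ in \eqref{e:compare}, we obtain
$$\delta^{d-1}|t|r^{d-1}\leq C\delta^{-n}K+C(\delta^{d-1/2}+r^\alpha)|t|r^{d-1}.$$
Fix $\delta$ small, and then take $r$ small, to absorb the last term. This gives $|t|r^{d-1}\leq CK$. Inserting this in \eqref{e:compare} finishes the proof.
\end{proof}

Let $E_a$ be the set of $Q\in E$ at which Proposition \ref{p:dichotomy}(a) holds, and let $E_b=E\setminus E_a$.

\begin{proposition}\label{p:bad}
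The set $E_b$ has Hausdorff dimension at most $n-4$. It is countable if $n=4$.
\end{proposition}

\begin{proof}
Let $Q=0\in E_b$, with $k,W,q$ as in alternative (b). Let $\mathcal J$ be the span of the derivatives $\partial_{y_a}p$ and of the monomials in $y$ of degree at least $d$. The set
$$\mathcal C=\{\zeta\in\RR^{n-3}:q(\cdot,\zeta)\in\mathcal J\}$$
is an algebraic cone. It is a proper subset of $\RR^{n-3}$, because $q$ is not admissible.

Suppose that $X_i\in\Gamma_d$, $0<r_i=|X_i|\to0$, and $X_i/r_i$ converges. By \eqref{e:tilt}, the limit has the form $(0,\zeta)$. We claim that $\zeta\in\mathcal C$.

By \eqref{e:tilt}, \eqref{e:growth}, and \eqref{e:Nw}, Lemma \ref{l:compare} applies with $Y=w$, $X=X_i$, and $r=r_i$, and we have $K\leq Cr_i^k$. Along a subsequence, the corresponding vectors $t_i/r_i^{k-d+1}$ converge to some $t$. Divide the second conclusion of the lemma by $r_i^k$, take $s=\delta r_i$, and pass to the limit:
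$$\|q((0,\zeta)+\cdot)+t\cdot\nabla p\|_\delta\leq C\delta^{d-1/2}\qquad(0<\delta\leq1).$$
Hence this polynomial has no terms of degree less than $d$. Setting $z=0$ proves the claim.

If $n=4$, then $\mathcal C$ contains no unit vector. So $Q$ is isolated in $\Gamma_d$, and $E_b$ is countable. In general, fix $\sigma>n-4$. The compact set $(\{0\}\times\mathcal C)\cap\overline{B_1}$ is $\Haus^\sigma$-null. By the claim, any neighborhood of it contains $r^{-1}(\Gamma_d\cap B_r)$ for all small $r$. Therefore
$$\lim_{r\to0}r^{-\sigma}\Haus_\infty^\sigma(E_b\cap B_r(Q))=0\quad\text{for every }Q\in E_b.$$
For any set, the upper limit of this ratio is positive at $\Haus^\sigma$-almost every point of the set \cite[2.10.19(2)]{Fed}. So $\Haus^\sigma(E_b)=0$.
\end{proof}

\begin{proposition}\label{p:good}
The set $E_a$ lies in an $(n-3)$-dimensional graph of class $C^{l+1,\alpha}$, or $C^\infty$ if $l=\infty$.
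\end{proposition}

\begin{proof}
Let $k=d+l$ if $l<\infty$, and let $k>d$ be arbitrary if $l=\infty$. For $Q\in E_a$, let $W^Q$ be the model of order $k$ and $M_Q$ its graph, both written in the original coordinates.

Take $Q,Q'\in E_a$ with $r=4|Q-Q'|$ small, and take $X\in M_{Q'}\cap B_r(Q)$. We apply Lemma \ref{l:compare} at $Q$ to $Y=W^{Q'}$. By \eqref{e:tilt}, $|\pi_Q(X-Q)|\leq Cr^{1+\alpha}$. On $B_{3r}(Q)$ we have $|\nabla^i(h_Q-h_{Q'})|\leq Cr^{k-d+\alpha-i}$ for $i\leq2$. Also,
$$\cN_Q(Y)=\cN_{Q'}(Y)+\dv\big((b_{Q'}-b_Q)Y^+\big)+(c_{Q'}-c_Q)Y^+.$$
So Lemma \ref{l:model}, applied at $Q'$, verifies the hypotheses on $Y$. Writing
$$W^{Q'}-W^Q=(W^{Q'}-w_{Q'})+(h_{Q'}-h_Q)u^++(w_Q-W^Q),$$
we see that $K\leq Cr^{k+\alpha}$. We conclude that
\begin{equation}\label{e:close}
\dist(X,M_Q)\leq Cr^{k-d+1+\alpha}.
\end{equation}

Let $\bar Q$ denote the projection of $Q$ to $V_{Q_0}$. By \eqref{e:tilt}, $|\bar Q-\bar Q'|\simeq|Q-Q'|$ on $E$. The manifold $M_Q$ passes through $Q$ and is tangent there to $V_Q$, which is close to $V_{Q_0}$. Near $Q$ it is therefore the graph of a map $\phi_Q$ from a ball in $V_{Q_0}$ to $V_{Q_0}^\perp$, with derivatives bounded uniformly in $Q$. By \eqref{e:close}, $|\phi_Q-\phi_{Q'}|\leq Cr^{k-d+1+\alpha}$ on the ball of radius $|\bar Q-\bar Q'|$ about $\bar Q$.

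Hence the Taylor polynomials of degree $k-d+1$ of $\phi_Q$ at $\bar Q$ satisfy the hypothesis of Theorem \ref{t:whitney} with $\tau(r)=r^\alpha$. If $l=\infty$, they are truncations of one formal series, by Proposition \ref{p:dichotomy}(a). The graph of the extension contains $E_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}(ii)]
Cover the strata $\Gamma_d^{n-3}$, $d\geq2$, by countably many sets $E$ as above. Let $Z$ be the union of the sets $E_b$ and of the strata $\Gamma_d^j$ with $j\leq n-4$. The result follows from Theorem \ref{t:1} and Propositions \ref{p:bad} and \ref{p:good}.
\end{proof}

\begin{remark}\label{r:noNTA}
We used the NTA condition only to know that orders are finite and to prove Lemma \ref{l:spine}. Suppose instead that $\Omega^\pm$ are any disjoint Wiener regular domains, and that $\omega^-=h\omega^+$ in a ball free of poles, with $\log h$ Lipschitz. Then $w=hu^+-u^-\in W^{1,2}_{\rm loc}$ solves
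$$\Delta w=\dv(u^+\nabla h)+\nabla h\cdot\nabla u^+.$$
Since $u^+=w^+/h$, this can be read as $\Delta w=\dv(B_1w)+B_2\cdot\nabla w+B_3w$ with bounded $B_i$. Solutions of such equations that vanish to infinite order at a point vanish near it \cite{KoT}. So every point of $\partial\Omega^+$ in the ball has finite order, and we may define $\Gamma_d$ as the set of points of order $d$.

For $d\geq2$ the spine now has dimension at most $n-2$. In the case of equality, $p_Q$ is a polynomial in two variables and has no critical points off its spine. The proofs above then apply with $y\in\RR^2$. Thus Theorems \ref{t:1} and \ref{t:3} hold in the ball with $n-2$ and $n-3$ in place of $n-3$ and $n-4$, and $Z$ is countable when $n=3$.
\end{remark}

\section{Prescribing the singular set}\label{s:example}

In this section $x=(y,z)\in\RR^3\times\RR$ and $\rho=|y|$. The \emph{axis} is $\{y=0\}$. Given a function $\sigma$, let $R(z)$ be the rotation through the angle $\sigma(z)$ in the $(y_1,z)$-plane, and let $\gamma(z)=\int_0^zR(t)e_4\,dt$.

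\begin{theorem}\label{t:curve}
Suppose that $\sigma$ is supported in $[-1,1]$ and that $\varepsilon=\|\sigma\|_{C^{0,\alpha}}$ is sufficiently small. Then $\gamma(\RR)$ is the singular set of a pair of complementary NTA domains in $\RR^4$ with poles at infinity and $\log h\in C^{0,\alpha}$.
\end{theorem}

We start from Szulkin's harmonic polynomial
$$p(y)=y_1^3-3y_1y_2^2+y_3^3-\tfrac32(y_1^2+y_2^2)y_3.$$
Its gradient vanishes only at $y=0$, and $\Lambda=\{p=0\}\cap\Sph^2$ is a smooth simple closed curve; see \cite{Szu} and \cite[\S2.1]{BET22}. Thus $\{\pm p>0\}$ are cones over smooth connected regions. They are NTA domains, as are their products with Euclidean spaces. On $\RR^4$, let $\omega_p=\Delta p^+=|\nabla p|\,\Haus^3|_{\{p=0\}}$.

\begin{lemma}\label{l:dual}
Let $Y_1,\dots,Y_9$ be a basis of the spherical harmonics of degree at most $2$. There are $\Theta_a\in C^\infty(\Sph^2)$ with $\int_\Lambda\Theta_aY_b|\nabla p|\,d\Haus^1=\delta_{ab}$.
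\end{lemma}

\begin{proof}
It suffices to show that the $Y_b$ are linearly independent on $\Lambda$. Suppose that a combination vanishes on $\Lambda$. Since $\Lambda=-\Lambda$, its even and odd parts vanish there separately. The even part and the square of the odd part are restrictions of quadratic forms.

The cone $\{p=0\}$ contains three distinct lines in each of four planes: $\{y_3=0\}$, $\{y_1=0\}$, and the rotations of $\{y_1=0\}$ by $\pm2\pi/3$ about the $y_3$-axis. A quadratic form that vanishes on the cone therefore vanishes on four planes, and so is zero.
\end{proof}

Let $\vartheta(\rho)=\min(\rho,1/\rho)^\alpha$. For a weight $\lambda(\rho)$, put
$$\|f\|_{(\lambda)}=\sup_{x:\,\rho>0}\frac1{\lambda(\rho)}\Big(\fint_{B_{\rho/2}(x)}|f|^5\Big)^{1/5}.$$
Define Banach spaces $\mathcal X$ and $\mathcal Y$ of pairs of functions off the axis, with $\eta\in C^2$, by the norms
\begin{align*}
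\|(\psi,\eta)\|_{\mathcal X}&=\|\psi\|_{(\rho^3)}+\|\nabla\psi\|_{(\rho^2)}+\sum_{i=0}^2\sup\frac{\rho^i|\nabla^i\eta|}{\vartheta},\\
\|(F,f)\|_{\mathcal Y}&=\|F\|_{(\rho^2\vartheta)}+\|f\|_{(\rho\vartheta)}.
\end{align*}

\begin{lemma}\label{l:linear}
There is a bounded linear map $\mathcal Y\to\mathcal X$, $(F,f)\mapsto(\psi,\eta)$, such that off the axis $\eta$ is smooth and
\begin{equation}\label{e:linear}
\Delta\psi-2\dv(p^+\nabla\eta)+p^+\Delta\eta=\dv F+f.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|(F,f)\|_{\mathcal Y}=1$, put $T=\dv F+f$, and let $N$ be the fundamental solution of $\Delta$ in $\RR^4$.

\smallskip\noindent\emph{Step 1: smoothing the source.}
Cover the complement of the axis by balls $B_i$, each with radius $1/8$ of the distance from its center to the axis, such that the balls $3B_i$ have bounded overlap. Take a partition of unity $\chi_i\in C_c^\infty(B_i)$, and cutoffs $\tilde\chi_i\in C_c^\infty(3B_i)$ equal to $1$ on $2B_i$, with the usual scale invariant bounds. Put $\psi_0=\sum_i\tilde\chi_i\,N*(\chi_iT)$.

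Since $5>4$, H\"older's inequality gives $|\psi_0|\leq C\rho^3\vartheta$. The function $N*(\chi_iT)$ is harmonic outside $B_i$. Hence $\Delta\psi_0=T-f_0$, where $f_0$ is smooth and $|\nabla^if_0|\leq C_i\rho^{1-i}\vartheta$.

\smallskip\noindent\emph{Step 2: canceling the low modes.}
Define
$$\eta(y,z)=\frac1\rho\sum_a\Theta_a(y/\rho)\int_{\Sph^2}f_0(\rho\xi,z)Y_a(\xi)\,d\Haus^2(\xi).$$
Then $|\nabla^i\eta|\leq C_i\rho^{-i}\vartheta$. In polar coordinates, $dx=\rho^2\,d\rho\,d\Haus^2\,dz$ and $\omega_p=\rho^3|\nabla p(\xi)|\,d\rho\,d\Haus^1|_\Lambda\,dz$. By Lemma \ref{l:dual}, the measure $\mu=f_0\,dx-\eta\,\omega_p$ annihilates all integrable functions of the form $\phi(\rho,z)Y_b(y/\rho)$.

\smallskip\noindent\emph{Step 3: the potential of $\mu$.}
For $k\in\mathbb Z$, let $\mu_k$ be the restriction of $\mu$ to $\{2^k\leq\rho<2^{k+1}\}$, and let $\psi^k=N*\mu_k$. For every ball of radius $s$,
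$$|\mu_k|(B_s(x))\leq C\vartheta(2^k)\min(2^{2k}s^3,2^{4k}s).$$
Thus $|\psi^k|\leq C\vartheta(2^k)2^{3k}$ everywhere.

Convolution with $N$ preserves the form $\phi(\rho,z)Y_b(y/\rho)$, by the Funk-Hecke formula. So $\psi^k$ is orthogonal to every $Y_b$ on each sphere on which $\rho$ and $z$ are constant. Since $\psi^k$ is harmonic in $\{\rho<2^k\}$, its Taylor expansion in $y$ at a point of the axis can have no term of degree at most $2$. Interior estimates give $|\psi^k|\leq C\vartheta(2^k)\rho^3$ for $\rho\leq2^{k-1}$. For larger $\rho$ this bound follows from the uniform one. Because $\sum_k\vartheta(2^k)<\infty$, the function
$$\psi=\psi_0+\sum_k\psi^k+\eta p^+$$
satisfies $|\psi|\leq C\rho^3$. Moreover $\Delta\psi=T-\eta\,\omega_p+\Delta(\eta p^+)$, which is \eqref{e:linear}. The interior $W^{1,5}$ estimate for this equation bounds $\|\nabla\psi\|_{(\rho^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curve}]
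\emph{Step 1: straightening the curve.}
Fix an even $\varphi\in C_c^\infty(-1,1)$ with integral $1$, and put
$$\Phi(y,z)=\int\big(\gamma(z+\rho s)+R(z+\rho s)(y,0)\big)\varphi(s)\,ds.$$
This map is continuous, is smooth off the axis, and sends $(0,z)$ to $\gamma(z)$. Differentiate, moving the derivatives of $R$ onto $\varphi$, to get
$$\nabla\Phi(x)=\int_{-1}^1R(z+\rho s)K(y/\rho,s)\,ds.$$
Here $K$ is a smooth matrix kernel, compactly supported in $s$, that does not depend on $\sigma$. Taking $\sigma=0$ shows that $\int K\,ds=I$. It follows that
$$|\nabla\Phi-R(z)|\leq C\varepsilon\rho^\alpha,\qquad|\nabla\Phi-I|\leq C\varepsilon\min(1,1/\rho),\qquad\rho|\nabla^2\Phi|\leq C\varepsilon\vartheta.$$
So $\Phi$ is a bi-Lipschitz homeomorphism of $\RR^4$. It pulls the Laplacian back to $\cL=\dv(A\nabla\,\cdot)$, where $A=(\det\nabla\Phi)(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}$. Since $R(z)$ is a rotation,
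$$|A-I|+\rho|\nabla A|\leq C\varepsilon\vartheta.$$

\smallskip\noindent\emph{Step 2: a fixed point.}
We seek $W=p+\psi$ and $\eta$ such that, off the axis,
\begin{equation}\label{e:nonlinear}
\cL W=2\dv\Big(\frac{W^+}{1+\eta}A\nabla\eta\Big)-\frac{W^+}{1+\eta}\cL\eta.
\end{equation}
This is \eqref{e:linear} with
$$F=(I-A)\nabla W+2\Big(\frac{W^+}{1+\eta}A-p^+I\Big)\nabla\eta,\qquad f=p^+\Delta\eta-\frac{W^+}{1+\eta}\cL\eta.$$
Taking positive parts is $1$-Lipschitz, and $\vartheta\leq1$. So on the ball of radius $\delta\leq1/2$ in $\mathcal X$, the map $(\psi,\eta)\mapsto(F,f)\in\mathcal Y$ is bounded by $C(\varepsilon+\delta^2)$ and has Lipschitz constant at most $C(\varepsilon+\delta)$. Compose it with the map of Lemma \ref{l:linear}. For small $\varepsilon$, the contraction principle gives a solution with $\|(\psi,\eta)\|_{\mathcal X}\leq C\varepsilon$, and $\eta$ is smooth off the axis.

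On each ball $B_{\rho/2}(x)$, the Sobolev embedding gives a scale invariant $C^{0,1/5}$ bound for $\psi$. Schauder estimates for \eqref{e:nonlinear}, viewed as an equation for $\psi$, then show that $\psi\in C^1$ and
\begin{equation}\label{e:small}
|\psi|\leq C\varepsilon\rho^3,\qquad|\nabla\psi|\leq C\varepsilon\rho^2.
\end{equation}

\smallskip\noindent\emph{Step 3: the domains.}
Let $X=\nabla p/|\nabla p|^2$, which is homogeneous of degree $-2$. By \eqref{e:small} and the implicit function theorem, the equation
$$p(y+\tau X(y))=p(y)+\psi(x)$$
has a solution $\tau(x)$ with $|\tau|\leq C\varepsilon\rho^3$ and $|\nabla\tau|\leq C\varepsilon\rho^2$. The map $\Psi(x)=(y+\tau X(y),z)$ satisfies $|\nabla\Psi-I|\leq C\varepsilon$. So it is a bi-Lipschitz homeomorphism of $\RR^4$, and $W=p\circ\Psi$. Put
$$w=W\circ\Phi^{-1},\qquad h=(1+\eta)\circ\Phi^{-1},\qquad u^+=w^+/h,\qquad u^-=w^-.$$
The sets $\Omega^\pm=\{\pm w>0\}$ are the images of $\{\pm p>0\}$ under a bi-Lipschitz homeomorphism. Hence they are complementary NTA domains.

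Off $\gamma(\RR)$, equation \eqref{e:nonlinear} says that $\Delta w=\Delta(hu^+)-h\Delta u^+$. That is,
$$\Delta u^-=h\,\Delta u^+.$$
As $u^\mp=0$ in $\Omega^\pm$, it follows that $u^\pm$ is harmonic in $\Omega^\pm$. Thus $u^\pm$ are Green's functions with pole at infinity. Their measures $\omega^\pm$ do not charge $\gamma(\RR)$, by \eqref{e:mass} and the cubic vanishing of $u^\pm$ there. So $\omega^-=h\omega^+$.

The bounds $|\eta|\leq C\varepsilon\vartheta$ and $|\nabla\eta|\leq C\varepsilon\vartheta/\rho$ give $\log h\in C^{0,\alpha}$. By \eqref{e:small}, points of $\gamma(\RR)$ have order $3$. At every other boundary point $\nabla w\neq0$, so the order is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
The function $\sum_{k\geq0}2^{-k\alpha}\cos(2^kz)$ belongs to $C^{0,\alpha}$, and on no interval does it belong to $C^{0,\beta}$ for any $\beta>\alpha$ \cite{Har}. Let $\sigma$ be a small multiple of this function times a smooth cutoff, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Take the domains of Theorem \ref{t:curve} and form their products with $\RR^{n-4}$. Then $S=\gamma(\RR)\times\RR^{n-4}$.

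Suppose that a covering as in the statement exists. Each covering manifold is a countable union of compact sets. By Baire's theorem, one of them, say $M$ of class $C^{1,\beta}$, contains a nonempty relatively open subset of $\gamma((-1/2,1/2))\times\RR^{n-4}$. This subset is a $C^1$ manifold of dimension $n-3$, so it is open in $M$. Its tangent planes are therefore locally $\beta$-H\"older continuous. Then $\sigma$ is $C^{0,\beta}$ on a subinterval of $(-1/2,1/2)$, which is a contradiction.
\end{proof}

\appendix

\section{An expansion for solutions of Poisson's equation}

\begin{proof}[Proof of Proposition \ref{p:bers}]
By scaling, assume that $R=1$, and write $\Delta D=\dv F+\nu$. Let $N$ be the fundamental solution of $\Delta$, and put
$$N_k(x,\xi)=N(x-\xi)-\sum_{|\mu|\leq k}\frac{x^\mu}{\mu!}(\partial^\mu N)(-\xi).$$
The subtracted polynomial is harmonic in $x$. Put $\kappa_r(s)=(r/s)^k\min(1,r/s)$. For $i=0,1$,
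$$\fint_{B_r}|\nabla_\xi^iN_k(x,\xi)|\,dx\leq C\kappa_r(|\xi|)\,|\xi|^{2-n-i}.$$
For $|\xi|\geq2r$ this is Taylor's theorem. For $|\xi|<2r$ it follows by estimating each term separately.

The hypothesis on $e$ implies that $\nu(\{0\})=0$. Define
$$G(x)=\int_{B_{1/2}}N_k(x,\xi)\,d\nu(\xi)-\int_{B_{1/2}}\nabla_\xi N_k(x,\xi)\cdot F(\xi)\,d\xi.$$
We have $\kappa_r(|\xi|)|\xi|^{2-n-i}\leq C\int_{|\xi|}^{2|\xi|}\kappa_r(s)s^{2-n-i}\,ds/s$. So Tonelli's theorem gives
$$\|G\|_r\leq CI(r),\qquad\text{where }I(r)=\int_0^1\kappa_r(s)e(s)\frac{ds}s.$$

The function $D-G$ is harmonic in $B_{1/2}$. Let $P$ be its Taylor polynomial of degree $k$ at the origin. Interior estimates give
$$\|P\|_1\leq C(\|D\|_1+I(1)),\qquad\|D-G-P\|_r\leq Cr^{k+1}(\|D\|_1+I(1))\quad(r\leq1/4).$$
Finally, $r^{k+1}I(1)\leq I(r)$ for $r\leq1$. The second estimate therefore proves the proposition for $r\leq1/4$, and the first proves it for $1/4\leq r\leq1$.
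\end{proof}

\end{document}
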